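\documentclass[journal]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\wt}{\operatorname{wt_H}}
\newcommand{\wq}{\operatorname{wt_Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}

\title{CSS-like Constructions of Asymmetric Quantum Codes without Linearity or Nesting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The CSS-like constructions of Ezerman, Jitman, Ling, and Pasechnik turn a nested pair of subfield linear codes into a pure asymmetric quantum code (AQC) whose redundancy is the sum of the two classical redundancies. We give a construction that needs neither linearity nor nesting and works over every alphabet. It preserves the length, the alphabet, both distances, and purity. For a fixed alphabet and distances $o(n)$, the larger of which is at least $3$, it achieves the sum of the optimal classical redundancies up to a factor $1+o(1)$. Some loss is unavoidable.

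Using recent nonlinear codes of Yekhanin, we then determine the leading term of the optimal redundancy of AQCs with distances at most $5$ over every alphabet. We also show that nonadditive codes can be larger than all stabilizer codes by a power of the length. For instance, qubit codes of distance $4$ need only $(1+o(1))\log_2 n$ redundant qubits, whereas stabilizer codes need at least $1.088\log_2 n-O(1)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In many physical systems phase errors are much more likely than bit errors~\cite{IM07}. \textit{Asymmetric quantum codes} (AQCs) are designed for such systems and have two distances, $d_z$ for $Z$-errors and $d_x$ for $X$-errors~\cite{SKR09,WFLX10}. Their main source is the CSS construction of Calderbank and Shor~\cite{CS96} and Steane~\cite{Ste96}. It requires two $\F_q$-linear codes that are nested, in the sense that $C_1^{\perp}\subseteq C_2$.

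Ezerman, Jitman, Ling, and Pasechnik~\cite{EJLP13} showed that linearity over a subfield is enough. A nested pair of subfield linear codes of length $n$ and sizes $K_1,K_2$ gives a pure AQC of dimension $K_1K_2/q^n$. Grassl and R\"otteler~\cite{GR08} obtain the same dimension from nonlinear binary codes, provided that these are unions of cosets of a nested linear pair.

Other constructions relax the hypotheses at a price. Unnested linear codes can be used with shared entanglement~\cite{BDH06} or with less noisy auxiliary qubits~\cite{Fuj13}, and the assisting qubits can be protected by a second code~\cite{LB12}. Generalized concatenation~\cite{GSSSZ09} accepts nonlinear codes, but over an enlarged alphabet. Knill, Laflamme, and Viola~\cite{KLV00} and Movassagh and Ouyang~\cite{MO24} use one arbitrary classical code against one type of error. For the other type the method of~\cite{KLV00} pays the Gilbert--Varshamov redundancy, which can be about twice the optimum.

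These restrictions matter, since Yekhanin~\cite{Yek26} has recently constructed nonlinear codes that are larger than all linear codes by a power of the length. On the quantum side, the proven gains of nonadditive codes over stabilizer codes that we know of are bounded factors, such as the factor $3/2$ in~\cite{YCO09}.

Our results are the following.
\begin{enumerate}
\item We extend the main theorem of~\cite{EJLP13} to arbitrary pairs of classical codes over an arbitrary alphabet, with an explicit loss (Theorem~\ref{thm:main}). For optimal codes of fixed distances the loss is $O(\log\log n)$ qudits. It cannot always be zero.
\item If $d_z\geq3$ and $d_x=o(n)$, the optimal redundancy of an AQC is at most $1+o(1)$ times the sum of the optimal classical redundancies (Corollary~\ref{cor:sum}).
\item For $d_x,d_z\leq5$ and every $q$, the construction gives the best possible leading term of the redundancy among all AQCs, pure or not (Theorem~\ref{thm:optimal}).
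\item At even distances of at least $4$, nonbinary stabilizer AQCs cannot reach the sphere-packing exponent, and neither can symmetric stabilizer codes over any field. At distance $4$ this gives nonadditive codes that encode $\Omega(\log n)$ more qudits than any stabilizer code (Theorems~\ref{thm:stab},~\ref{thm:optimal}, and~\ref{thm:sym}).
\end{enumerate}

Section~\ref{sec:prelims} fixes the notation and the error model. The construction is in Section~\ref{sec:construction}. Section~\ref{sec:bounds} gives lower bounds on the redundancy, and Section~\ref{sec:optimal} compares the constructed codes with them. Section~\ref{sec:conclude} states what remains open. Three appendices contain the proofs of the supporting results.

\section{Preliminaries}\label{sec:prelims}

Let $q\geq2$ be an integer and let the alphabet $G$ be an abelian group of order $q$. Fix a nondegenerate symmetric bicharacter $\chi:G\times G\to\C^{*}$, and put $\chi(a,b)=\prod_i\chi(a_i,b_i)$ for $a,b\in G^n$. When $q$ is a power of a prime $p$, we take $G=\F_q$ and $\chi(a,b)=\exp(2\pi\sqrt{-1}\,{\rm Tr}(ab)/p)$. Implied constants may depend on $q$ and on any distances that are declared to be fixed.

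\subsection{Coding Theory}

An $(n,K,d)_q$-code is a set of $K\geq1$ words of $G^n$ with pairwise Hamming distances at least $d$. It is \textit{additive} if it is a subgroup, as every subfield linear code is. Its \textit{redundancy} is $n-\log_qK$, and $r_q(n,d)$ denotes the least redundancy of such a code, additive or not.

Write $\wt$ for the Hamming weight and $B_q(n,j)$ for the size of a Hamming ball of radius $j$. Put
\begin{equation*}
t(d):=\lfloor (d-1)/2\rfloor .
\end{equation*}
The Hamming and Gilbert bounds read
\begin{equation}\label{eq:HG}
\log_qB_q(n,t(d))\leq r_q(n,d)\leq\log_qB_q(n,d-1).
\end{equation}
To \textit{shorten} a code, keep the words that have the most frequent value on the last $m$ coordinates and delete these coordinates. This gives an $(n-m,K',d)_q$-code with $K'\geq K/q^m$.

The next result is used only in Section~\ref{sec:optimal}.

\begin{theorem}\cite[Th.~1.1]{Yek26}\label{thm:Yek}
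For fixed $q\geq2$ and $d\geq4$,
\begin{equation*}
r_q(n,d)\leq(d-3)\log_qn+O(\sqrt{\log n}).
\end{equation*}
\end{theorem}

Since $r_q(n,2)\leq1$ and $r_q(n,3)\leq r_q(n,4)$, it follows that
\begin{equation}\label{eq:small}
r_q(n,d)\leq t(d)\log_qn+O(\sqrt{\log n})\quad\text{for }d\leq5.
\end{equation}

\subsection{Asymmetric Quantum Codes}

The space $V_n=(\C^q)^{\otimes n}$ has the orthonormal basis $\{\ket{x}:x\in G^n\}$. For $a,b\in G^n$ define
\begin{equation*}
X(a)\ket{x}=\ket{x+a},\qquad Z(b)\ket{x}=\chi(b,x)\ket{x}.
\end{equation*}
In the Fourier basis $\ket{\widehat y}=q^{-n/2}\sum_x\chi(y,x)\ket{x}$ the two families exchange roles:
\begin{equation}\label{eq:Fourier}
Z(b)\ket{\widehat y}=\ket{\widehat{y+b}},\qquad
X(a)\ket{\widehat y}=\overline{\chi(y,a)}\,\ket{\widehat y}.
\end{equation}
For $g=(a,b)$ let $E_g=X(a)Z(b)$, and let $\wq(g)$ be the number of $i$ with $(a_i,b_i)\neq(0,0)$. Up to scalars of modulus one, $E_gE_h=E_{g+h}$ and $E_g^{\dagger}=E_{-g}$. Moreover, $\tr E_g=0$ for $g\neq0$.

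\begin{definition}\label{def:AQC}
A subspace $Q\subseteq V_n$ of dimension $K\geq1$, with orthogonal projector $P$, \textit{detects} $g$ if $PE_gP=c_gP$ for some $c_g\in\C$. It is an $((n,K,d_z/d_x))_q$-code if it detects every $g=(a,b)$ with $\wt(a)<d_x$ and $\wt(b)<d_z$. It is a \textit{symmetric} $((n,K,d))_q$-code if it detects every $g$ with $\wq(g)<d$. In either case it is \textit{pure} if $c_g=0$ for all such $g\neq0$.
\end{definition}

For $K\geq2$ this is the model of~\cite{WFLX10,EJLP13}. By (\ref{eq:Fourier}), $d_x$ and $d_z$ may be interchanged. A pure $((n,K,d_x+d_z-1))_q$-code is also a pure $((n,K,d_z/d_x))_q$-code. We write $R_q(n,d_z/d_x)$ and $R_q(n,d)$ for the least redundancy $n-\log_qK$ among all codes with the given distances, pure or not.

Let $q$ be a power of $p$. A \textit{stabilizer code} is a joint eigenspace of commuting operators $\{E_g:g\in S\}$, where $S$ is an $\F_p$-subspace of $\F_q^{2n}$. If $|S|=p^{\nu}$, then $K=q^n/p^{\nu}$. The commutation phases with a basis of $S$ define an additive \textit{syndrome map} $\sigma:\F_q^{2n}\to\F_p^{\nu}$, and
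\begin{equation}\label{eq:syndrome}
\text{if $g$ is detected and $\sigma(g)=0$, then $g\in S$.}
\end{equation}
Indeed, such an $E_g$ acts on $Q$ as a nonzero scalar, so $\tr(PE_g)\neq0$, while $P$ lies in the span of $\{E_h:h\in S\}$.

We need the following form of the quantum Gilbert--Varshamov bound~\cite{CRSS97}, which is uniform in $q$.

\begin{lemma}\label{lem:GV}
For integers $\kappa\geq0$ and $w\geq1$, let
\begin{equation}\label{eq:s}
s=s(\kappa,w):=w\left(\lceil\log_2(1+\kappa/w)\rceil+7\right).
\end{equation}
For every $q\geq2$, the space $V_{\kappa+s}$ is an orthogonal direct sum of pure $((\kappa+s,q^{\kappa},w+1))_q$-codes.
\end{lemma}
\begin{IEEEproof}
This is shown in Appendix A.
\end{IEEEproof}

\section{CSS-like Constructions from Arbitrary Codes}\label{sec:construction}

We first recall the theorem that we extend.

\begin{theorem}\cite[Th.~3.4]{EJLP13}\label{thm:old}
Let $C_1,C_2$ be codes over $\F_q$ with parameters $(n,K_i,d_i)_q$, both linear over a subfield. If $C_2$ contains the trace Euclidean dual of $C_1$, then a pure $((n,K_1K_2/q^n,d_2/d_1))_q$-code exists.
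\end{theorem}

The hypotheses make the test for membership in $C_1$ commute with the test for membership in $C_2$ in the Fourier basis. We avoid the need for this by imposing neither test on the data. Instead, a small register coherently records a translate of $C_1$ that contains the data. A second register then does the same for $C_2$ in the Fourier basis. The second step disturbs the first record, but it commutes with all $X$-errors, which is enough. Finally, both registers are encoded into a short quantum code.

Treating amplitude and phase by successive coherent measurements is familiar from quantum Shannon theory~\cite{RB08}. The separate protection of auxiliary qudits follows~\cite{LB12}. To keep the registers small, we sample translates at random, as is done for fractional colorings of graphs in~\cite{ATV97}.

\begin{lemma}\label{lem:check}
Let $C$ be an $(n,K,d)_q$-code and let $0<\varepsilon\leq1/2$. There exist positive integers $L$ and $M$ with
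\begin{equation*}
M\leq\frac{4n\ln q}{\varepsilon^{2}}\cdot\frac{q^n}{K},\qquad
\frac LM\geq(1-\varepsilon)\frac K{q^n},
\end{equation*}
and an isometry $W:V_n\otimes\C^L\to V_n\otimes\C^M$ such that
\begin{enumerate}
\item $(Z(b)\otimes I)W=W(Z(b)\otimes I)$ for all $b\in G^n$, and
\item $W^{\dagger}(X(a)\otimes I)W=0$ whenever $0<\wt(a)<d$.
\end{enumerate}
The same statement holds with $X$ and $Z$ interchanged.
\end{lemma}

\begin{IEEEproof}
Let $M=\lceil3\varepsilon^{-2}n(\ln q)q^n/K\rceil$, which satisfies the stated bound, and let $\mu=MK/q^n$. Choose $v_1,\ldots,v_M\in G^n$ independently and uniformly. For a given $x$, the number of indices $i$ with $x\in C+v_i$ is binomial with mean $\mu$. By the Chernoff bound, it is at most $(1-\varepsilon)\mu$ with probability at most
\begin{equation*}
e^{-\varepsilon^2\mu/2}\leq q^{-3n/2}<q^{-n}.
\end{equation*}
We can therefore fix the $v_i$ so that every $x\in G^n$ has at least $L:=\lceil(1-\varepsilon)\mu\rceil$ such indices. Call the first $L$ of them $i_1(x),\ldots,i_L(x)$ and define
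\begin{equation*}
W\ket{x}\ket{j}:=\ket{x}\ket{i_j(x)}.
\end{equation*}
This maps distinct basis vectors to distinct basis vectors, so $W$ is an isometry. It leaves $x$ unchanged, which gives 1).

A nonzero matrix entry of $W^{\dagger}(X(a)\otimes I)W$ requires $i_{j'}(x+a)=i_j(x)$ for some $x,j,j'$. Then $x$ and $x+a$ lie in the same translate of $C$, so $a=0$ or $\wt(a)\geq d$. This gives 2). For the last assertion, define $W$ in the Fourier basis and use (\ref{eq:Fourier}).
\end{IEEEproof}

The next theorem shows that, next to a large enough auxiliary code, any two classical codes contribute almost exactly the factor $K_1K_2/q^n$ of Theorem~\ref{thm:old}.

\begin{theorem}\label{thm:aux}
For $i=1,2$, let $C_i$ be any $(n,K_i,d_i)_q$-code. Let $0<\varepsilon\leq1/2$, and let $Q_0$ be a pure $((m,K_0,d_2/d_1))_q$-code with
\begin{equation}\label{eq:K0}
K_0\geq\frac{16(n\ln q)^2}{\varepsilon^{5}}\cdot\frac{q^{2n}}{K_1K_2}.
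\end{equation}
Then there is a pure $((n+m,K,d_2/d_1))_q$-code with
\begin{equation*}
K\geq(1-\varepsilon)^3K_0\cdot\frac{K_1K_2}{q^n}.
\end{equation*}
\end{theorem}

\begin{IEEEproof}
Apply Lemma~\ref{lem:check} to $C_1$ to get $L_1,M_1,W_1$. Apply it to $C_2$, with $X$ and $Z$ interchanged, to get $L_2,M_2,W_2$. By (\ref{eq:K0}), $K_0/(M_1M_2)\geq1/\varepsilon$. Hence
\begin{equation*}
N:=\left\lfloor\frac{K_0}{M_1M_2}\right\rfloor\geq(1-\varepsilon)\frac{K_0}{M_1M_2}.
\end{equation*}
Choose an isometry $T:\C^{M_1}\otimes\C^{M_2}\otimes\C^N\to V_m$ with image in $Q_0$. Let $W_i$ act on $V_n$ and the $i$th register, and suppress identity factors. Then
\begin{equation*}
U:=TW_2W_1:V_n\otimes\C^{L_1}\otimes\C^{L_2}\otimes\C^N\to V_n\otimes V_m
\end{equation*}
is an isometry. Its image $Q$ has dimension
\begin{equation*}
q^nL_1L_2N\geq(1-\varepsilon)^3K_0K_1K_2/q^n.
\end{equation*}

Consider a nontrivial error with fewer than $d_1$ $X$-errors and fewer than $d_2$ $Z$-errors. Write it as $E=X(a)Z(b)\otimes E_h$ on $V_n\otimes V_m$. Both factors obey the same weight limits. We must show that $U^{\dagger}EU=0$.

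Case 1: $h\neq0$. Since $Q_0$ is pure, $T^{\dagger}E_hT=0$, and so $U^{\dagger}EU=0$.

Case 2: $h=0$ and $b\neq0$. The isometry $W_2$ intertwines every $X$-operator, and hence so does $W_2^{\dagger}$. As $0<\wt(b)<d_2$,
\begin{equation*}
U^{\dagger}EU=W_1^{\dagger}X(a)\left(W_2^{\dagger}Z(b)W_2\right)W_1=0.
\end{equation*}

Case 3: $h=0$ and $b=0$. Now $0<\wt(a)<d_1$, and the same computation gives $U^{\dagger}EU=W_1^{\dagger}X(a)W_1=0$.
\end{IEEEproof}

Shortening makes room for the auxiliary code and gives our main result.

\begin{theorem}\label{thm:main}
Let $q\geq2$. For $i=1,2$, let $C_i$ be any $(n,K_i,d_i)_q$-code, where $w:=d_1+d_2-2\geq1$. Put
\begin{align*}
\rho&:=2n-\log_q(K_1K_2),\\
\kappa&:=\lceil\rho+2\log_qn\rceil+8,\\
s&:=w\left(\lceil\log_2(1+\kappa/w)\rceil+7\right).
\end{align*}
If $\kappa+s<n$, then there is a pure $((n,K,d_2/d_1))_q$-code with
\begin{equation*}
K\geq\frac1{8q^s}\cdot\frac{K_1K_2}{q^n}.
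\end{equation*}
In particular, its redundancy is at most $\rho+s+3$.
\end{theorem}

\begin{IEEEproof}
Let $m=\kappa+s$ and $n'=n-m$. Shorten $C_1$ and $C_2$ to length $n'$. Their new sizes satisfy $q^{2n'}/(K_1'K_2')\leq q^{\rho}$. Lemma~\ref{lem:GV} supplies a pure $((m,q^{\kappa},d_2/d_1))_q$-code. Since $q^8\geq512(\ln q)^2$ for all $q\geq2$,
\begin{equation*}
q^{\kappa}\geq512(n\ln q)^2q^{\rho}.
\end{equation*}
Thus Theorem~\ref{thm:aux} applies to the shortened codes with $\varepsilon=1/2$. It gives a pure code of length $n$ and dimension at least $q^{\kappa+n'-\rho}/8=q^{n-\rho-s}/8$.
\end{IEEEproof}

The exact dimension in Theorem~\ref{thm:old} is not attainable for all pairs of codes.

\begin{example}\label{ex:loss}
Let $n\geq5$ be odd and let $C_1=C_2$ be the binary even weight code, so that $K_1K_2/2^n=2^{n-2}$. An $((n,K,2/2))_2$-code is an $((n,K,2))_2$-code. For odd $n$, Rains~\cite{Rai99} proved that these satisfy $K\leq2^{n-2}\left(1-\frac1{n-1}\right)$.
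\end{example}

The loss in Theorem~\ref{thm:main} is, however, of lower order.

\begin{corollary}\label{cor:sum}
Fix $q\geq2$ and write $\rho=r_q(n,d_x)+r_q(n,d_z)$, where $d_x\leq d_z\leq n$.
\begin{enumerate}
\item If $d_x$ and $d_z$ are fixed, there are pure $((n,K,d_z/d_x))_q$-codes of redundancy at most $\rho+O(\log\log n)$.
\item If $d_z\geq3$ and $d_z=o(n)$, there are pure $((n,K,d_z/d_x))_q$-codes of redundancy at most $(1+o(1))\rho$.
\item If $d_z\geq3$ and $d_x=o(n)$, then $R_q(n,d_z/d_x)\leq(1+o(1))\rho$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
The case $d_x=d_z=1$ is trivial. For 1) and 2), apply Theorem~\ref{thm:main} to optimal classical codes. In 1), (\ref{eq:HG}) gives $\kappa=O(\log n)$, so $s=O(\log\log n)$.

In 2), let $t=t(d_z)\geq1$, so that $w\leq6t$. By (\ref{eq:HG}), $\rho=o(n)$ and
\begin{equation*}
\rho\geq\max\{\log_qn,\ t\log_q(n/t)\}.
\end{equation*}
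Hence $\kappa\leq3\rho+9$ and $\rho/w\to\infty$. It follows that $s=O(w\log(\rho/w))=o(\rho)$ and that $\kappa+s<n$ for large $n$.

For 3), by 2) and by passing to subsequences, we may assume that $d_z=\Omega(n)$. Then $\rho=\Omega(n)$, and the argument of~\cite{KLV00} suffices. Let $C$ be an optimal code of distance $d_z$, let $B=B_q(n,d_x-1)$, and let $K=\lceil|C|/B\rceil$. For $y\in C$, the vectors $(\chi(y,a))_{0<\wt(a)<d_x}$ lie in the real space $\{z:z_{-a}=\overline{z_a}\}$ of dimension $B-1$.

Tverberg's theorem~\cite{Tve66} says that any family of more than $(K-1)B$ points of $\R^{B-1}$ splits into $K$ parts whose convex hulls have a common point $z$. Split $C$ in this way, let $\pi_y$ be the convex weights, and put $\psi_j=\sum_y\sqrt{\pi_y}\,\ket{\widehat y}$, summed over the $j$th part. These vectors are orthonormal. By (\ref{eq:Fourier}), $\langle\psi_i|X(a)Z(b)|\psi_j\rangle$ vanishes for $0<\wt(b)<d_z$. It equals $\delta_{ij}\overline{z_a}$ for $b=0$ and $0<\wt(a)<d_x$. The $\psi_j$ therefore span an AQC of redundancy at most $r_q(n,d_z)+\log_qB\leq\rho+o(n)$.
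\end{IEEEproof}

\section{Lower Bounds on the Redundancy}\label{sec:bounds}

To judge the constructed codes we use two bounds, one for all quantum codes and a stronger one for stabilizer codes. In this section $q$ and the distances are fixed. We set
\begin{equation*}
\tau:=\begin{cases}
t(d_x)+t(d_z)&\text{for $((n,K,d_z/d_x))_q$-codes,}\\
t(d)&\text{for $((n,K,d))_q$-codes.}
\end{cases}
\end{equation*}

For pure codes the first bound follows from sphere packing. For symmetric codes the exact quantum Hamming bound is established in~\cite{ZC26a,ZC26b}. We give a proof that covers impure AQCs as well.

\begin{theorem}\label{thm:Hamming}
Every $((n,K,d_z/d_x))_q$-code and every $((n,K,d))_q$-code has redundancy at least
\begin{equation*}
\tau\log_qn-O(\log\log n).
\end{equation*}
\end{theorem}
\begin{IEEEproof}
This is shown in Appendix B.
\end{IEEEproof}

For a prime $p$ and $0<\theta<1/2$, let
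\begin{equation}\label{eq:J}
J_p(\theta):=\min_{0<x\leq1}\log_p\frac{1+x+\cdots+x^{p-1}}{x^{\theta(p-1)}}.
\end{equation}
The fraction exceeds $1$, equals $p$ at $x=1$, and has positive derivative there. So $0<J_p(\theta)<1$. Taking $x=\theta$ shows that $J_p(\theta)\to0$ as $\theta\to0$. Put
\begin{equation*}
\lambda_p:=1/J_p(1/3)>1.
\end{equation*}
For example, $\lambda_2=1.0889\ldots$ and $\lambda_3=1.0840\ldots$

The following lemma rests on the polynomial method of Croot, Lev, and Pach~\cite{CLP17} and Ellenberg and Gijswijt~\cite{EG17}. Its case $N=1$ is the known bound on tricolored sum-free sets~\cite{BCC17}.

\begin{lemma}\label{lem:poly}
Let $\alpha_i,\beta_i,\gamma_i$, for $i\in I$, and $u_1,\ldots,u_N$ be vectors in $\F_p^{\nu}$, where $N\geq1$. Suppose that
\begin{equation*}
\alpha_i+\beta_j+\gamma_k+u_l-u_{l'}=0
\end{equation*}
if and only if $i=j=k$ and $l=l'$. Then, for $0<\theta<1/2$,
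\begin{equation*}
N\left(|I|-p^{\nu J_p(\theta)}\right)\leq2p^{\nu J_p((1-\theta)/2)}.
\end{equation*}
In particular, $\theta=1/3$ gives $p^{\nu}\geq(|I|/3)^{\lambda_p}$.
\end{lemma}
\begin{IEEEproof}
This is shown in Appendix C.
\end{IEEEproof}

For $\F_q$-linear codes, a bound like the one in Part 1) below appears in~\cite[Prop.~1.3]{Yek26}.

\begin{theorem}\label{thm:stab}
Let $q$ be a power of $p$.
\begin{enumerate}
\item If $q>2$, every additive $(n,K,4)_q$-code has redundancy at least $\lambda_p\log_q(n/3)$.
\item Let $Q$ be a stabilizer code, pure or not. Suppose that it is an $((n,K,d_z/d_x))_q$-code with $q>2$ and $d_z\geq4$ even, or an $((n,K,d))_q$-code with $d\geq4$ even. Then its redundancy is at least
\begin{equation*}
(\tau+\delta)\log_qn-O(1),
\end{equation*}
where $\delta>0$ depends only on $p$ and $\tau$. If $\tau=1$, one may take $\tau+\delta=\lambda_p$.
\end{enumerate}
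\end{theorem}

\begin{IEEEproof}
For a symbol $e$, let $e^{(i)}$ be the word that has $e$ in position $i$ and zero elsewhere. If $e_1,e_2,e_3$ are nonzero symbols with sum zero, then
\begin{equation}\label{eq:triple}
e_1^{(i)}+e_2^{(j)}+e_3^{(k)}=0\iff i=j=k,
\end{equation}
because otherwise some index occurs exactly once. Such symbols exist in every abelian group of order greater than $2$.

For 1), choose such symbols in $\F_q$. Let $\alpha_i,\beta_i,\gamma_i$ be the images of $e_1^{(i)},e_2^{(i)},e_3^{(i)}$ in the quotient of $\F_q^n$ by the code, which we identify with $\F_p^{\nu}$. The code has no nonzero word of weight at most $3$. So Lemma~\ref{lem:poly} applies with $N=1$ and $|I|=n$.

For 2), let $|S|=p^{\nu}$, so that the redundancy is $\log_qp^{\nu}$. Put $c=\tau+\lambda_p$. We may assume that $n$ is large and that $p^{\nu}\leq n^c$. Let $w$ be $d_x+d_z-2$ in the asymmetric case and $d-1$ in the symmetric case. The elements of $S$ of weight at most $w$ span a space that has a basis of at most $\nu$ such elements. They are therefore all supported in one set of at most $\nu w=O(\log n)$ coordinates.

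Choose disjoint sets $I,I'$ of $\lfloor n/3\rfloor$ coordinates each, outside this set. By (\ref{eq:syndrome}), a nonzero error that is supported in $I\cup I'$ and obeys the weight limits of Definition~\ref{def:AQC} has nonzero syndrome. We now choose nonzero $e_1,e_2,e_3\in\F_q^2$ with sum zero, and distinct errors $g_1,\ldots,g_N$ supported in $I'$.

Asymmetric case: Take $e_1,e_2,e_3$ in $\{0\}\times\F_q$. Let the $g_l$ be all pairs $(a,b)$ supported in $I'$ with $\wt(a)=t(d_x)$ and $\wt(b)=t(d_z)-1$.

Symmetric case: Take any such $e_1,e_2,e_3$. Let the $g_l$ be all errors supported in $I'$ with $\wq(g_l)=t(d)-1$.

In both cases $N=\Omega(n^{\tau-1})$. An even integer $D$ satisfies $3+2(t(D)-1)=D-1$, and also $2t(d_x)<d_x$. Hence the error
\begin{equation*}
e_1^{(i)}+e_2^{(j)}+e_3^{(k)}+g_l-g_{l'}\qquad(i,j,k\in I)
\end{equation*}
obeys the weight limits. Its syndrome vanishes only if the error itself does. By (\ref{eq:triple}), this happens exactly when $i=j=k$ and $l=l'$. So Lemma~\ref{lem:poly} applies to the syndromes.

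Choose $\theta$ with $cJ_p(\theta)<1$. Then $p^{\nu J_p(\theta)}=o(n)$, and the lemma gives $p^{\nu J_p((1-\theta)/2)}=\Omega(n^{\tau})$. The claim follows because $J_p((1-\theta)/2)<1$. For $\tau=1$, use the last assertion of the lemma instead.
\end{IEEEproof}

\section{Asymptotically Optimal Codes}\label{sec:optimal}

We now apply the construction to the codes of Theorem~\ref{thm:Yek}. Table~\ref{table:comp} lists cases in which stabilizer codes are not optimal even to leading order.

\begin{table}[t]
\caption{Coefficient of $\log_q n$ in the Optimal Redundancy, for Prime Powers $q$}
\label{table:comp}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$q$&\textbf{Distances}&\textbf{All codes}&\textbf{Stabilizer codes}\\
\hline
$3,9$&$4/2$&$1$&$>1.084$\\
$4,8$&$4/2$&$1$&$>1.088$\\
$q>2$&$4/3$ or $4/4$&$2$&$>2$\\
$q>2$&$5/4$&$3$&$>3$\\
$2$&symmetric, $d=4$&$1$&$>1.088$\\
\hline
\end{tabular}
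\end{table}

\subsection{Asymmetric Codes}

\begin{theorem}\label{thm:optimal}
Fix $q\geq2$, $d_x$, and $d_z$.
\begin{enumerate}
\item If $d_x,d_z\leq5$, then
\begin{equation*}
R_q(n,d_z/d_x)=\tau\log_qn+O(\sqrt{\log n})
\end{equation*}
with $\tau=t(d_x)+t(d_z)$, and pure codes achieve this estimate.
\item Let $q>2$ be a power of $p$, let $d_z=4$, and let $d_x\leq5$. The codes in 1) are larger than every stabilizer AQC of the same length and distances by a factor of at least $n^{\delta-o(1)}$, for some $\delta>0$.
\item Let $q>2$ be a power of $p$, let $d_z=4$, and let $d_x$ be arbitrary. There are pure AQCs that are larger than every code given by Theorem~\ref{thm:old} with the same length and distances, by a factor of at least $n^{\lambda_p-1-o(1)}$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
The upper bound in 1) follows from Part 1) of Corollary~\ref{cor:sum} and (\ref{eq:small}). The lower bound is Theorem~\ref{thm:Hamming}. Comparison with Part 2) of Theorem~\ref{thm:stab} gives 2).

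For 3), Corollary~\ref{cor:sum} and (\ref{eq:small}) give pure codes of redundancy at most
\begin{equation*}
r_q(n,d_x)+\log_qn+O(\sqrt{\log n}).
\end{equation*}
The redundancy in Theorem~\ref{thm:old} is the sum of those of $C_1$ and $C_2$, and $C_2$ is additive. By Part 1) of Theorem~\ref{thm:stab}, this sum is at least $r_q(n,d_x)+\lambda_p\log_q(n/3)$.
\end{IEEEproof}

Part 3) holds although the leading term of $r_q(n,d_x)$ is unknown in general. It cancels because Theorem~\ref{thm:main} accepts every classical code over the given alphabet.

\subsection{Symmetric Codes}

The same lower bounds give a separation for ordinary qubit codes. Since (\ref{eq:small}) holds over every alphabet, the upper bound can here be obtained by generalized concatenation~\cite{GSSSZ09}. We include the short argument for the case that we need.

\begin{theorem}\label{thm:sym}
For fixed $q\geq2$ and $2\leq d\leq5$,
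\begin{equation*}
R_q(n,d)=t(d)\log_qn+O(\sqrt{\log n}).
\end{equation*}
If $q$ is a power of $p$, there are $((n,K,4))_q$-codes that are larger than every stabilizer code of length $n$ and distance $4$ by a factor of at least $n^{\lambda_p-1-o(1)}$. For qubits this factor exceeds $n^{0.088}$ when $n$ is large.
\end{theorem}

\begin{IEEEproof}
Let $m=7(d-1)$ and $N=\lfloor n/m\rfloor$. By Lemma~\ref{lem:GV} with $\kappa=0$, the space $V_m$ has an orthonormal basis $\{\varphi_u\}$ in which each vector spans a pure $((m,1,d))_q$-code. Take an optimal $(N,K,d)_{q^m}$-code $C$ over the index set of this basis, and put $\Phi_c=\varphi_{c_1}\otimes\cdots\otimes\varphi_{c_N}$ for $c\in C$.

Let $0<\wq(g)<d$. The number $\langle\Phi_{c'}|E_g|\Phi_c\rangle$ is a product over the $N$ blocks. If $c\neq c'$, then $c$ and $c'$ differ in some block on which $g$ vanishes, and that factor is zero. If $c=c'$, then any block on which $g$ is nonzero gives a zero factor by purity. So the $\Phi_c$ span an $((mN,K,d))_q$-code.

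Append $n-mN$ qudits in a fixed state. By (\ref{eq:small}), the redundancy is at most
\begin{equation*}
m\,r_{q^m}(N,d)+m\leq t(d)\log_qn+O(\sqrt{\log n}).
\end{equation*}
Theorems~\ref{thm:Hamming} and~\ref{thm:stab} give the remaining assertions.
\end{IEEEproof}

\section{Conclusion and Open Problems}\label{sec:conclude}

For sublinear distances, neither linearity nor nesting is needed in the CSS construction, apart from a lower-order term in the redundancy. Every future improvement of the leading term of $r_q(n,d)$ in this range therefore carries over to pure AQCs. With the classical codes known today, the construction is already optimal to leading order for distances up to $5$.

We have not settled three questions. First, Example~\ref{ex:loss} rules out the exact dimension $K_1K_2/q^n$, but not a constant fraction of it. For fixed distances, Corollary~\ref{cor:sum} loses a power of $\log n$ in the dimension. Second, when both distances are proportional to $n$, the loss in Theorem~\ref{thm:main} is also proportional to $n$. We do not know whether Part 3) of Corollary~\ref{cor:sum} holds in that range. Third, it is open whether nonadditive codes reach the coefficient $\tau$ for all fixed distances and alphabets. By Corollary~\ref{cor:sum}, a positive answer to the classical question would give one for AQCs.

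\section*{Appendix A: Proof of Lemma~\ref{lem:GV}}

Put $m=\kappa+s$, $y=\kappa/w$, and $u=s/w$. By (\ref{eq:s}), $u\leq y+9$ and $2^{u-2}\geq32(1+y)$. Hence
\begin{equation*}
em/w=e(y+u)\leq9e(1+y)\leq2^{u-2},
\end{equation*}
so that $\binom mw\leq(em/w)^w\leq2^{s-2w}$.

Suppose first that $q=p$ is prime. Choose uniformly a totally isotropic subspace $S$ of dimension $s$ in the symplectic space $\F_p^{2m}$. The symplectic group is transitive on nonzero vectors. A given $g\neq0$ therefore lies in $S^{\perp}$ with probability
\begin{equation*}
\frac{p^{2m-s}-1}{p^{2m}-1}\leq p^{-s}.
\end{equation*}
There are fewer than $\binom mwp^{2w}\leq p^s$ nonzero $g$ with $\wq(g)\leq w$. For some $S$, none of them lies in $S^{\perp}$. The corresponding $E_g$ then map each joint eigenspace of $S$ to a different one. These eigenspaces have dimension $p^{\kappa}$ and form the required decomposition.

In general, a code of length $m$ is pure of distance $w+1$ exactly when $PEP=q^{-m}\tr(E)P$ for every operator $E$ acting on at most $w$ qudits. This condition does not involve the group $G$. If it holds for two codes of length $m$ with local dimensions $q'$ and $q''$, then it holds for their tensor product, with local dimension $q'q''$, since by linearity it suffices to test $E=E'\otimes E''$. Factoring $q$ into primes completes the proof.\hfill\IEEEQED

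\section*{Appendix B: Proof of Theorem~\ref{thm:Hamming}}

We may assume that $\tau\geq1$, that $n\geq3$, and that $q^n/K\leq n^{\tau}$. For every $g$ put $c_g=\tr(PE_g)/K$, and let
\begin{equation*}
A:=\sum_{\wq(g)\leq2\tau}|c_g|^2\geq1.
\end{equation*}
In the asymmetric case, let $\cB$ be the set of $(a,b)$ with $\wt(a)\leq t(d_x)$ and $\wt(b)\leq t(d_z)$. In the symmetric case, let it be the set of $g$ with $\wq(g)\leq t(d)$. Then $|\cB|=\Omega(n^{\tau})$. For $g,h\in\cB$, the error $h-g$ is detected and has weight at most $2\tau$.

Let $\psi_1,\ldots,\psi_K$ be an orthonormal basis of the code. The vectors $E_g\psi_i$ with $g\in\cB$ have Gram matrix $\Gamma\otimes I_K$, where $\Gamma_{g,g}=1$ and $|\Gamma_{g,h}|=|c_{h-g}|$. By the Cauchy--Schwarz inequality,
\begin{equation*}
\frac{q^n}K\geq\operatorname{rank}\Gamma\geq\frac{(\tr\Gamma)^2}{\tr(\Gamma^2)}\geq\frac{|\cB|}A.
\end{equation*}
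It remains to prove that $A=O((\log n)^{2\tau})$. We adapt the moment argument behind the level-$k$ inequalities for Boolean functions~\cite{OD14}.

Define an operator and a function on $G^n\times G^n$ by
\begin{equation*}
H=\sum_g\overline{c_g}E_g,\qquad f(x,y)=\sum_g|c_g|\chi(a,x)\chi(b,y),
\end{equation*}
where both sums run over $g=(a,b)$ with $\wq(g)\leq2\tau$. Since $(\overline{c_g}E_g)^{\dagger}=\overline{c_{-g}}E_{-g}$, the operator $H$ is Hermitian and $f$ is real. Moreover, $\tr(PH)/K=A$, and $\mathbb Ef^2=A$ under the uniform measure.

Let $\ell=2\lceil\ln n\rceil$. Jensen's inequality for the state $P/K$ and the positivity of $H^{\ell}$ give
\begin{align*}
A^{\ell}&\leq\frac{\tr(PH^{\ell})}K\leq\frac{\tr(H^{\ell})}K\\
&\leq\frac{q^n}K\sum_{g_1+\cdots+g_{\ell}=0}|c_{g_1}|\cdots|c_{g_{\ell}}|=\frac{q^n}K\,\mathbb Ef^{\ell},
\end{align*}
where again each $g_j$ has weight at most $2\tau$.

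We use the following hypercontractive inequality~\cite[Ch.~10]{OD14}. Consider a product of finite probability spaces, in each of which every point has probability at least $\eta$. If a real function $f$ on it is a sum of functions of at most $k$ coordinates each, then $\|f\|_{\ell}\leq(\ell/\eta)^{k/2}\|f\|_2$ for $\ell>2$. Here the factors are $n$ copies of $G^2$, so $\eta=q^{-2}$ and $k=2\tau$. Thus $\mathbb Ef^{\ell}\leq(q^2\ell)^{\tau\ell}A^{\ell/2}$, and
\begin{equation*}
A\leq(q^n/K)^{2/\ell}(q^2\ell)^{2\tau}\leq e^{\tau}(q^2\ell)^{2\tau},
\end{equation*}
as required.\hfill\IEEEQED

\section*{Appendix C: Proof of Lemma~\ref{lem:poly}}

Identify functions $\F_p^{\nu}\to\F_p$ with polynomials of degree at most $p-1$ in each variable. Weighting each monomial by $x^{\deg}$, with $x$ as in (\ref{eq:J}), shows that at most $p^{\nu J_p(\theta)}$ monomials have degree at most $\theta(p-1)\nu$. Put $D=(1-\theta)(p-1)\nu$. Replacing each exponent $e$ by $p-1-e$ shows that at most $p^{\nu J_p(\theta)}$ monomials have degree greater than $D$.

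The hypothesis implies that the $\gamma_k$ are distinct. So the polynomials of degree at most $D$ that vanish outside $\{-\gamma_k:k\in I\}$ form a space of dimension
\begin{equation*}
\Delta\geq|I|-p^{\nu J_p(\theta)}.
\end{equation*}
A space of functions of dimension $\Delta$ contains a function that is nonzero at $\Delta$ or more points. Let $f$ be such a function, and consider the matrix
\begin{equation*}
F_{(i,l),(j,l')}=f\big((\alpha_i+u_l)+(\beta_j-u_{l'})\big).
\end{equation*}
An entry can be nonzero only if its argument is some $-\gamma_k$. By the hypothesis, $F$ is therefore diagonal, with $F_{(i,l),(i,l)}=f(-\gamma_i)$. Its rank is at least $N\Delta$.

On the other hand, every monomial of $f(x+y)$ has degree at most $D/2$ in $x$ or in $y$. Grouping the terms by this factor of low degree writes $f(x+y)$ as a sum of at most $2p^{\nu J_p((1-\theta)/2)}$ products of a function of $x$ and a function of $y$. The rank of $F$ is at most this number, which proves the lemma.\hfill\IEEEQED

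\end{document}
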